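\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{sect}[theorem]{}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bFr}{\mathbf{Fr}}
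\newcommand{\Corr}{\mathrm{Corr}^{\mathrm{fr}}}
\newcommand{\Sfr}{\Sigma^\infty_{\mathrm{fr}}}
\newcommand{\et}{\mathrm{et}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title[An unconditional Bloch--Ogus theorem]{An unconditional Bloch--Ogus theorem for torsion motivic spectra in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a motivic spectrum with invertible finite coefficients over a Dedekind scheme, we compute the cohomology of the Nisnevich Gersten complex in terms of the special fibre.
If the spectrum satisfies absolute purity, the complex is exact Nisnevich-locally in the effective case and Zariski-locally in the $1$-effective case. Both bounds are optimal.
As an application we prove the Gersten conjecture with invertible finite coefficients for all cellular spectra, among them the motivic sphere, on smooth schemes over a Dedekind base.
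\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an $\AA^1$-invariant cohomology theory with Nisnevich descent on smooth schemes over a base $S$, and let $Y$ be an essentially smooth local $S$-scheme of dimension $d$.
Filtering by the codimension of supports produces the Gersten complex
\begin{equation}\label{eq:gersten}
0\to E^n(Y)\to\bigoplus_{z\in Y^{(0)}}E^n_z(Y)\to\bigoplus_{z\in Y^{(1)}}E^{n+1}_z(Y)\to\cdots\to\bigoplus_{z\in Y^{(d)}}E^{n+d}_z(Y)\to0.
\end{equation}
Over a field it is exact, by the theorem of Bloch--Ogus and Gabber in the form given by Colliot-Th\'el\`ene, Hoobler and Kahn~\cite{CTHK}.

\medskip

Now let $S$ be a Dedekind scheme.
For infinite residue fields and henselian $Y$, Schmidt and Strunk~\cite[Theorem~5.12]{SS} showed that \eqref{eq:gersten} can have cohomology only at its first and third term.
They also showed that it is exact under the condition that the forget support map for the special fibre
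\begin{equation}\label{eq:forget}
E_{Y_\sigma}(Y)\to E(Y)
\end{equation}
is trivial.
Their geometric hypotheses have since been relaxed.
The presentation lemma of Bouis and Kundu~\cite{BK} admits finite residue fields, Deshmukh, Kulkarni and Yadav~\cite{DKY} consider more general bases, and Zariski-local statements are due to Panin~\cite{Pa}, Druzhinin~\cite{Dr} and Druzhinin, Kolderup and {\O}stv{\ae}r~\cite{DKO}.
The condition on \eqref{eq:forget} has remained.
To our knowledge it has been verified only theory by theory, for instance for $K$-theory and motivic cohomology with finite coefficients~\cite{Gi,GL,Ge}, for \'etale cohomology~\cite{SS,Pa} and for Witt groups (see~\cite{Pa}).

\medskip

The purpose of this paper is to remove the condition for theories with invertible finite coefficients which are represented by motivic spectra.
Something has to be assumed, because a theory supported on a closed fibre violates it.
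The natural assumption is that $E$ is \emph{pure}, meaning that it satisfies absolute purity at the closed points of $S$.
We prove the following (see Theorem~\ref{thm:main}).

\begin{theorem*}
Let $S$ be a Dedekind scheme, $m$ an integer invertible on $S$, and $E=E'/m$ for an effective or cellular spectrum $E'\in\SH(S)$.
Let $X/S$ be smooth and let $x\in X$ lie over a closed point $i\colon\sigma\to S$.
\begin{enumerate}
\item For $Y=\Spec\OO^h_{X,x}$, the cohomology of \eqref{eq:gersten} is $I^n$ at the first term, $I^{n+1}$ at the third term and zero elsewhere, where
\[
I^n=\im\bigl((i^!E)^n(Y_\sigma)\to(i^*E)^n(Y_\sigma)\bigr).
\]
\item If $E$ is pure, then \eqref{eq:gersten} is exact for $Y=\Spec\OO^h_{X,x}$.
\item If $E$ is pure and $E'$ is $1$-effective or cellular, then \eqref{eq:gersten} is also exact for $Y=\Spec\OO_{X,x}$.
\end{enumerate}
\end{theorem*}

A motivic spectrum and its effective cover define the same theory on smooth $S$-schemes.
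So part (1) decides exactness for every representable theory with coefficients mod~$m$, by a criterion on the special fibre.

One would like purity alone to imply exactness. This is false, and the range in the theorem is optimal (Theorem~\ref{thm:sharp}).
Parts (1) and (2) fail for a pure $(-1)$-effective spectrum, and part (3) fails for a pure effective one.
Exactness also fails for pure $1$-effective spectra if the coefficients are integral or $m$ is not invertible.

\medskip

As an application we obtain the following (see Theorem~\ref{thm:application} and Corollary~\ref{cor:families}).

\begin{theorem*}
Let $m$ be invertible on a Dedekind scheme $S$, and let $Y$ be the spectrum of a local ring of a smooth $S$-scheme or of its henselization.
Then \eqref{eq:gersten} is exact for the reduction mod~$m$ of every cellular spectrum, in particular for motivic stable cohomotopy mod~$m$.
It is also exact for the theory $X\mapsto H^*(A\times_SX,\ZZ/m(j))$, where $A/S$ is smooth and proper of relative dimension $e$, if $j>e$, or if $j=e$ and $Y$ is henselian.
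\end{theorem*}

Unlike \cite{SS}, we need the theory to have $\PP^1$-deloopings.
We do not settle Gersten's conjecture for the integral $K$-theory of a discrete valuation ring.
Nor do we treat regular rings which are not smooth over $S$; see \cite{Fe} for a recent counterexample in that setting.

\medskip

The idea of deducing the vanishing of \eqref{eq:forget} from rigidity goes back to Gillet~\cite{Gi}, and it is used for \'etale cohomology in \cite[\S6]{SS}.
For cellular spectra and henselian local rings, rigidity is a theorem of Bachmann and {\O}stv{\ae}r~\cite[Proposition~3.1]{BO}.
We need it for all effective spectra. For motivic cohomology of proper schemes, a statement of this kind was predicted in \cite[Conjecture~10.3]{KEW}.
Our proof combines two known methods.
The first is the divisibility of relative Picard groups, as in \cite{SV} and, with framed transfers, in \cite{AD}.
The second is Voevodsky's proof of cancellation~\cite{Vo}, which has framed~\cite{AGP} and rigid analytic~\cite{Ay2} versions. We carry it out on henselian annuli.

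\medskip

Section~\ref{sec:prelim} collects facts on motivic spectra and framed correspondences.
In Section~\ref{sec:gersten} we express the cohomology of the Gersten complex through the map \eqref{eq:forget}.
Section~\ref{sec:rigidity} proves the rigidity statement, and Section~\ref{sec:efface} derives the main theorem.
The counterexamples are in Section~\ref{sec:counter} and the applications in Section~\ref{sec:application}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Motivic spectra}

We write $\SH(B)$ for the $\PP^1$-stable motivic $\infty$-category of a scheme $B$ and use its six operations freely.
For $E\in\SH(B)$ and a $B$-scheme $X$, let $E(X)$ be the spectrum of global sections of the pullback of $E$ to $X$.
Let $E_Z(X)$ be the fibre of $E(X)\to E(X\setminus Z)$, and put $E^n=\pi_{-n}E$.
In \eqref{eq:gersten}, $E_z(Y)$ means $E_z(\Spec\OO_{Y,z})$.

Put $\GG=\Sigma^\infty(\Gm,1)$.
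A unit $a$ defines a map $[a]\colon\one\to\GG$, and the switch of $\GG\wedge\GG$ is multiplication by $\epsilon=-\langle-1\rangle$.
The \emph{effective} spectra form the localizing subcategory generated by the $\Sigma^\infty X_+$ with $X$ smooth.
We call $E$ \emph{$r$-effective} if $\GG^{-r}\wedge E$ is effective.
The \emph{cellular} spectra form the localizing subcategory generated by the $\GG^r$, $r\in\ZZ$.

An \emph{essentially smooth} scheme is a cofiltered limit of smooth schemes along affine \'etale maps.
Over any field, \eqref{eq:gersten} is exact for essentially smooth local $Y$~\cite{CTHK,HK}.
Hence a map of motivic spectra over a field which is an equivalence on the function fields of smooth schemes is an equivalence on all smooth schemes.

\begin{sect}
Throughout, $V$ is a discrete valuation ring with uniformizer $\pi$, residue field $k$ and fraction field $K$.
The inclusions of the closed and the generic point are $i$ and $j$.
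The fibres of a $V$-scheme $Y$ are $Y_\sigma$ and $Y_K$.
With $\Psi=i^*j_*$, every $E\in\SH(V)$ gives an exact triangle
\begin{equation}\label{eq:triangle}
i^!E\to i^*E\to\Psi j^*E\xrightarrow{\partial}i^!E[1].
\end{equation}
\end{sect}

\begin{definition}\label{def:pure}
A spectrum $E\in\SH(V)$ is \emph{pure} if
\[
(1,[\pi])\colon i^*E\oplus(\GG^{-1}\wedge i^*E)\to\Psi j^*E
\]
is an equivalence.
A spectrum over a Dedekind scheme is pure if it is so at every closed point.
\end{definition}

By \eqref{eq:triangle}, this says that multiplication by the Thom class $\partial[\pi]$ is an equivalence $\GG^{-1}\wedge i^*E[-1]\to i^!E$, which is the usual absolute purity for $i$.
The condition does not change when $V$ is henselized.
Pure spectra form a localizing subcategory which is stable under smash products with dualizable spectra.

We write $\HZ$ for Spitzweck's spectrum~\cite{Sp}.
Over Dedekind schemes and fields it is stable under base change, it is pure, and it represents Bloch--Levine motivic cohomology on smooth schemes.

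\begin{definition}\label{def:admissible}
Let $S$ be a connected Dedekind scheme.
A spectrum over its function field is \emph{admissible} if it lies in the localizing subcategory generated by the spectra $\Sigma^\infty T_+/m$ and $\GG^r/m$, where $T$ is smooth, $r\in\ZZ$, and $m$ is invertible on $S$.
A spectrum over $S$ is admissible if its generic fibre is.
\end{definition}

\subsection*{Framed correspondences}

Let $\Corr(X,T)$ be the space of tangentially framed correspondences~\cite{EHKSY}.
Its points are spans $X\leftarrow Z\to T$ with $Z/X$ finite syntomic, together with a trivialization of the cotangent complex in $K(Z)$.
We write $\sim$ for $\AA^1$-homotopy.

Suppose that $U$ is \'etale over $\AA^l_X$ and that the zero scheme $Z$ of $\varphi_1,\dots,\varphi_l\in\OO(U)$ is finite over $X$.
These data define a framed correspondence $\langle U;\varphi_1,\dots,\varphi_l\rangle$ from $X$ to $U$.
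Multiplying one equation by a unit changes the framing by the class of that unit in $K_1(Z)$.
We put $\langle a\rangle=\langle\AA^1;ax\rangle$ and $n_\epsilon=\langle\AA^1;x^n\rangle$.

\begin{lemma}\label{lem:power}
Let $U$ be \'etale over $\AA^1_X$, let $f\in\OO(U)$ have zero scheme finite over $X$, and let $u\in\OO(U)^\times$.
Then $\langle U;uf^n\rangle\sim\zeta\otimes n_\epsilon$ for a framed correspondence $\zeta$ from $X$ to $U$.
\end{lemma}
\begin{proof}
Consider the family $\langle U\times\AA^1;\pm u(f-\lambda x),x^n\rangle$ with parameter $\lambda$.
At $\lambda=0$ it is $\langle U;\pm uf\rangle\otimes n_\epsilon$.
At $\lambda=1$ we eliminate $x$ and obtain $\langle U;uf^n\rangle$ for the appropriate sign.
\end{proof}

\begin{sect}\label{sect:framed}
Let $B$ be the spectrum of a field or of a discrete valuation ring.
Call a $B$-scheme \emph{small} if it is a finite disjoint union of affine schemes which are \'etale over affine spaces.
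Every smooth scheme is Zariski-locally small.
Let $\Pre(B)$ be the category of additive presheaves of spectra on framed correspondences between small schemes.
It is generated under colimits and shifts by the presheaves $h(T)=\Corr(-,T)^{\mathrm{gp}}$.

By left Kan extension, we regard $P\in\Pre(B)$ as a presheaf with framed transfers on all affine $B$-schemes.
This extension commutes with base change, with colimits in $P$ and with filtered colimits of rings.
For any presheaf put $LP(X)=|P(X\times\Delta^\bullet)|$.

For affine $X$, let $\Fr_l(X,T)$ be Voevodsky's set of triples $(Z,\varphi,g)$.
Here $Z\subseteq\AA^l_X$ is closed and finite over $X$, and $(\varphi,g)$ is a map from the henselization of $\AA^l_X$ along $Z$ to $\AA^l\times T$ with $\varphi^{-1}(0)=Z$.
Put $\Fr=\colim_l\Fr_l$, where new variables are added at the end.
Let $\bFr(X,T)$ be the spectrum of the $\Gamma$-set $I_+\mapsto\Fr(X,T\times I)$.
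We use the following results.
\begin{enumerate}
\item[(F1)] There is an adjunction $\Sfr\colon\Pre(B)\rightleftarrows\SH(B):\omega$.
The left adjoint is symmetric monoidal, commutes with base change and sends $h(T)$ to $\Sigma^\infty T_+$.
Moreover $E\simeq\colim_n\GG^{-n}\wedge\Sfr\omega(E\wedge\GG^n)$ for all $E$.
This is the reconstruction theorem \cite[Theorem~18]{Ho}, together with the standard presentation of a $\GG$-spectrum.
\item[(F2)] For $X$ affine and $T$ small, $L\Fr(X,T)\to L\Corr(X,T)$ is an equivalence \cite[\S\S2.2--2.3]{EHKSY}.
Hence so is $L\bFr(X,T)\to Lh(T)(X)$.
\item[(F3)] Over a perfect field $\kappa$, the map $LP(X)\to(\Sfr P)(X)$ is an equivalence for essentially smooth local $X$.
This is the theorem of Garkusha and Panin~\cite{GP}, in the form of \cite[\S\S3.4--3.5]{EHKSY}.
In particular, by Morel's computation~\cite{Mo}, the ring $\mathrm{GW}(\kappa)$ acts on the homotopy presheaves of $LP$ over any extension of $\kappa$, and $n_\epsilon=\sum_{a=0}^{n-1}\langle(-1)^a\rangle$.
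\end{enumerate}
\end{sect}

\begin{lemma}\label{lem:field}
The equivalence in \textup{(F3)} holds for $P/m$ over any field $\kappa$ in which $m$ is invertible.
\end{lemma}
\begin{proof}
Let $\kappa$ have characteristic $p>0$.
It suffices to see that neither side changes on passing to the perfection of $\kappa$.
For the right side this holds because $\SH[1/p]$ is invariant under perfection~\cite{EK}.

For the left side, it is enough to treat $\kappa'=\kappa(\alpha)$ with $\alpha^p=a\notin\kappa^p$.
The polynomial $x^p-a$ defines a framed correspondence from $\Spec\kappa$ to $\Spec\kappa'$.
Its two composites with the projection are homotopic to $p_\epsilon$.
For one of them, use the equation $x^p-\lambda a$.
The other has equation $(x-\alpha)^p$, and its map to $\Spec\kappa'$ is deformed by $\alpha+\lambda(x-\alpha)$.
Finally, $p_\epsilon$ is a unit of $\mathrm{GW}(\mathbb F_p)[1/p]$, since the augmentation ideal is nilpotent.
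\end{proof}

\begin{lemma}\label{lem:zmt}
Let $(A,I)$ be a noetherian henselian pair, and let $Z$ be an affine $A$-scheme of finite type such that $Z/I$ is finite over $A/I$.
Then $Z=Z_1\sqcup Z_2$ with $Z_1$ finite over $A$ and $Z_2/I=\emptyset$.
\end{lemma}
\begin{proof}
The quasi-finite locus of $Z$ contains $Z/I$, and by Zariski's main theorem it is open in a finite $A$-scheme $\bar Z$.
The open and closed subscheme $Z/I$ of $\bar Z/I$ lifts to an open and closed subscheme $Z_1\subseteq\bar Z$.
All closed points of $Z_1$ lie in $Z/I$, so $Z_1$ lies in $Z$.
\end{proof}

\section{The Gersten complex}\label{sec:gersten}

\begin{sect}\label{sect:fibres}
Let $Y$ be an essentially smooth local $V$-scheme whose closed point lies in $Y_\sigma$.
The Gersten complex of $Y_\sigma$ is exact for every spectrum in $\SH(k)$.
Although $Y_K$ is not local, its Gersten complex is also exact for every spectrum in $\SH(K)$.
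This is Druzhinin's theorem~\cite{Dr}; it is the case of a one-dimensional base in \cite[Theorem~1.3]{DKO}.
For henselian $Y$ it also follows from the proofs of \cite[Proposition~5.9, Corollary~5.11]{SS} and the presentation lemma of \cite{BK}.
We recall the standard consequence.
\end{sect}

\begin{proposition}\label{prop:twoterm}
Let $E\in\SH(V)$ and $J^n=\im(E^n_{Y_\sigma}(Y)\to E^n(Y))$.
The cohomology of \eqref{eq:gersten} is $J^n$ at the first term, $J^{n+1}$ at the third term and zero elsewhere.
\end{proposition}
\begin{proof}
Omit the term $E^n(Y)$.
The points of $Y_\sigma$ span a subcomplex, which is the Gersten complex of $(i^!E)^{n+1}$ on $Y_\sigma$ shifted by one.
The quotient is the Gersten complex of $E^n$ on $Y_K$.
By \ref{sect:fibres}, the only cohomology groups are the kernel and the cokernel of the boundary map $E^n(Y_K)\to E^{n+1}_{Y_\sigma}(Y)$.
The localization sequence gives the claim.
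\end{proof}

\section{Rigidity}\label{sec:rigidity}

\begin{sect}\label{sect:test}
In this section $V$ is henselian and $m$ is invertible in $V$.
A \emph{test scheme} is an essentially smooth local $V$-scheme $Y$ which is henselian along $\pi$.
We do not require it to be henselian at its closed point.
Let $B^r_Y$ be the henselization of $Y\times\Delta^r$ along $\pi$.
These schemes form a cosimplicial scheme with special fibre $Y_\sigma\times\Delta^\bullet$.

The prism decomposition of $\Delta^r\times\AA^1$ induces maps $B^{r+1}_Y\to B^r_Y\times\AA^1$.
The usual argument therefore shows that $T\mapsto|P(B^\bullet_Y\times T)|$ is $\AA^1$-invariant for every presheaf $P$, and likewise on generic fibres.
Hence
\begin{equation}\label{eq:prism}
|P(B^\bullet_Y)|\simeq|LP(B^\bullet_Y)|\qquad\text{and}\qquad|P(B^\bullet_{Y,K})|\simeq|LP(B^\bullet_{Y,K})|.
\end{equation}
\end{sect}

\begin{lemma}\label{lem:lifting}
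For $P\in\Pre(V)$ and a test scheme $Y$, restriction is an equivalence $|P(B^\bullet_Y)|\to LP(Y_\sigma)$.
\end{lemma}
\begin{proof}
Both sides preserve colimits, so let $P=h(T)$.
By (F2) and \eqref{eq:prism}, it suffices to show that $\Fr_l(B^\bullet_Y,T)\to\Fr_l(Y_\sigma\times\Delta^\bullet,T)$ is a trivial Kan fibration.

The functor $\Fr_l(-,T)$ sends pushouts along closed immersions to pullbacks~\cite[\S2.1]{EHKSY}.
A lifting problem is thus an element of $\Fr_l(B',T)$, where $B'\subseteq B^r_Y$ is defined by $\pi x_0\cdots x_r=0$, and we have to extend it to $B^r_Y$.
Represent it by an affine \'etale $\AA^l_{B'}$-scheme $U'$ and a map $(\varphi',g')\colon U'\to\AA^l\times T$.
Lift $U'$ to an affine scheme $U$ which is \'etale over $\AA^l\times B^r_Y$.
Since $T$ is smooth and affine, $(\varphi',g')$ lifts to a map $(\varphi,g)$ after replacing $U$ by an \'etale neighbourhood of $U'$.

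The pair $(B^r_Y,B')$ is henselian.
By Lemma~\ref{lem:zmt}, $\varphi^{-1}(0)$ has an open and closed finite part $Z$ which lifts the given support.
By Nakayama's lemma, $Z\to\AA^l\times B^r_Y$ is a closed immersion.
So $(Z,\varphi,g)$ is the required extension.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $P\in\Pre(K)$ and $Q=LP/m$.
For a test scheme $Y$, the map $Q(Y_K)\to Q(B^r_{Y,K})$ is an equivalence.
\end{lemma}
\begin{proof}
Let $G$ be a homotopy presheaf of $Q$. It is killed by $m^2$.
We claim that it is killed by $n_\epsilon$ for some $n$ invertible in $V$.
If $2\in V^\times$, take $n=2m^2$.
Otherwise $m$ is odd and $K$ contains $\mathbb F_2$ or, by Hensel's lemma, $\mathbb Q(\sqrt{-7})$.
In the Grothendieck--Witt ring of these fields, $1-\langle-1\rangle$ is killed by a power of $2$.
So $\langle-1\rangle$ acts trivially on $G$, and we take $n=m^2$.

Put $A=\OO(B^r_Y)$.
Scalar multiplication on $\Delta^r\cong\AA^r$ defines a map from the henselization of $\AA^1_A$ along $\pi$ to $B^r_Y$.
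It is the identity on the section $s_1$ at $1$, and it factors through $Y$ on the section $s_0$ at $0$.
It therefore suffices to show that $s_0$ and $s_1$ induce the same map on $G$.
By continuity, we have to prove the following.
If $C\to\AA^1_A$ is affine, \'etale and an isomorphism modulo $\pi$, and if $\alpha\in G(C_K)$ satisfies $s_0^*\alpha=0$, then $s_1^*\alpha=0$.
We may shrink $C$ around $C_\sigma$.
Note that $\Pic(A)$ and $\Pic(C_\sigma)$ vanish, since $Y_\sigma$ is regular local.

\emph{Step 1: after shrinking, $C$ is open in a projective $A$-scheme $\bar C$ on which the divisor $s_0$ is ample.}
We argue as in \cite[\S6.7]{BLR}.
Choose any projective compactification $C'$.
The maps $H^1(C',\OO((N-1)s_0))\to H^1(C',\OO(Ns_0))$ are surjections of finite $A$-modules, so they are bijective for large $N$.
Then $\OO(Ns_0)$ has a section which generates it along $s_0$.
This gives a map $C'\to\PP^1_A$ with polar divisor $Ns_0$.
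It is quasi-finite at the points of $C_\sigma$, because the fibres of $C_\sigma$ are affine lines which meet $s_0$.
Let $C'\to\bar C\to\PP^1_A$ be its Stein factorization.
The first map is an open immersion on the quasi-finite locus, and we shrink $C$ to an affine neighbourhood of $C_\sigma$ in that locus.

\emph{Step 2: an $n$-th root of $\OO(s_1-s_0)$.}
Put $D=\bar C\setminus C$, and denote by $v\colon C\to\bar C$ and $q\colon C\to\Spec A$ the two natural maps.
Let $\Pic(\bar C,D)$ be the group of line bundles with a trivialization along $D$.
The Kummer sequence embeds $\Pic(\bar C,D)/n$ into
\[
H^2_\et(\bar C,v_!\mu_n)=H^2_\et(A,Rq_!\mu_n)\cong H^2_\et(A/\pi,Rq_!\mu_n)=\ZZ/n.
\]
Here we used Gabber's affine base change theorem~\cite{Ga}, proper base change and $C_\sigma=\AA^1_{A/\pi}$.
The image of $\OO(s_1-s_0)$ is its degree on a geometric fibre of $C_\sigma$, which is zero.
So $\OO(s_1-s_0)\cong\mathcal M^{\otimes n}$ in $\Pic(\bar C,D)$ for some $\mathcal M$.

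\emph{Step 3: a homotopy.}
For large $N$, the bundle $\mathcal M(Ns_0)$ has a section $f$ which restricts to the given trivialization on $D$ and to generators on $s_0$ and $s_1$.
Its zero scheme $Z$ is proper and affine over $A$, hence finite.
Let $b$ be the canonical section of $\mathcal M(Ns_0)^{\otimes n}\cong\OO(s_1+(nN-1)s_0)$.
The sections $f^n$ and $b$ have no common zero and agree on $D$.
So $\psi=f^n/(f^n-b)$ is a morphism $\bar C\to\PP^1_A$, and $C^\circ=\psi^{-1}(\AA^1_A)$ is contained in $C$.
Being proper and quasi-affine, $C^\circ\to\AA^1_A$ is finite.
Thus $\langle C^\circ;\psi-\lambda\rangle$ is a homotopy of framed correspondences from $\Spec A$ to $C$.

The bundle $\mathcal M(Ns_0)$ is trivial on $Z_\sigma\subseteq C_\sigma$, hence on $Z$, hence near $Z$.
By Lemma~\ref{lem:power}, the member at $\lambda=0$ is homotopic to some $\zeta\otimes n_\epsilon$.
The member at $\lambda=1$ has support $s_1\sqcup(nN-1)s_0$.
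The first part is $s_1\circ c_1$ for a framed automorphism $c_1$ of $\Spec A$.
The second part has support $\Spec A[t]/t^{nN-1}$.
Composing its map to $C$ with $t\mapsto\lambda t$ shows that it is homotopic to $s_0\circ c_0$ for a framed endomorphism $c_0$.
We conclude that
\[
c_1^*s_1^*\alpha=\zeta^*(n_\epsilon\alpha)-c_0^*s_0^*\alpha=0.\qedhere
\]
\end{proof}

\begin{sect}\label{sect:N}
For $F\in\SH(K)$ put $N(F)=i^*\Sfr\,\omega j_*F\in\SH(k)$.
By (F1) there are natural maps $\mathrm{st}\colon N(F)\to\GG^{-1}\wedge N(F\wedge\GG)$, and
\begin{equation}\label{eq:colim}
\Psi F\simeq\colim_n\GG^{-n}\wedge N(F\wedge\GG^n).
\end{equation}
Suppose that $F$ has the form $F'/m$, and put $P=\omega j_*F$.
For a test scheme $Y$, Lemmas~\ref{lem:ball}, \ref{lem:lifting} and \ref{lem:field} show that the three maps
\begin{equation}\label{eq:naive}
F(Y_K)=P(Y)\to|P(B^\bullet_Y)|\to LP(Y_\sigma)\to N(F)(Y_\sigma)
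\end{equation}
are equivalences.
The composite is the adjunction unit followed by restriction.
It is therefore natural in $Y$, and it is compatible with $\epsilon$ and with multiplication by $[a]$ for $a\in\OO(Y)^\times$.
It remains to control the maps $\mathrm{st}$.
\end{sect}

\begin{sect}\label{sect:M}
Let $W$ be a discrete valuation ring whose spectrum is a test scheme, and let $W(t)$ be the henselization of $W[t]_{(\pi)}$.
For a small $K$-scheme $T$ put
\[
M(W,T)=|\bFr(B^\bullet_{W,K},T)|/m.
\]
By \eqref{eq:prism}, (F2) and Lemmas~\ref{lem:ball} and \ref{lem:field}, we have $M(W,T)\simeq(\Sigma^\infty T_+/m)(W_K)$.
For $a\in W_K^\times$ let $\gamma_a=(\mathrm{id},a)\colon T\to T\times\Gm$, a morphism over $W_K$.
On homotopy groups, multiplication by $[a]$ is $\gamma_a-\gamma_1$.
\end{sect}

\begin{construction}\label{constr:annuli}
Let $A=\OO(B^r_W)$.
For $e\geq1$, let $A_e$ be the henselization of $A[t,y]/(t^ey-\pi)$ along $t$.
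One should think of the annulus $|\pi|^{1/e}\leq|t|<1$.
Let $A_\infty$ be the colimit along the maps $y\mapsto ty$.

The ideal $\pi A_\infty[1/t]$ is contained in $tA_\infty$, so it is a henselian non-unital ring.
In other words, $A_\infty[1/t]$ is henselian along $\pi$.
A polynomial in $W[t]$ which is non-zero modulo $\pi$ is a power of $t$ times a unit of $A_\infty$.
We thus obtain maps
\begin{equation}\label{eq:toannulus}
\OO(B^r_{W(t)})\to A_\infty[1/t],
\end{equation}
compatible with the simplicial structure and natural in $W$.

Write elements of $\Fr(A_e[1/\pi],T\times\Gm)$ as $(Z,\varphi,g,u)$, where $u$ is the component in $\Gm$.
Let $\Fr^e(A,T)$ be the subset on which $\pi^eu,\pi^eu^{-1}\in\OO(Z)$ are integral over $A_e$.
Then $\colim_e\Fr^e(A,T)=\Fr(A_\infty[1/\pi],T\times\Gm)$.
Form a spectrum $M^e(W,T)$ from $\Fr^e$ in the same way as $M(W,T)$ was formed from $\Fr$.
Then \eqref{eq:toannulus} induces a map
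\[
\mathrm{res}\colon M(W(t),T\times\Gm)\to\colim_eM^e(W,T).
\]
For $a\in\{1,t\}$, pulling back to $A_e[1/\pi]$ and setting $u=a$ defines a map $\iota_a\colon M(W,T)\to M^e(W,T)$ which lifts $\mathrm{res}\circ\gamma_a$.
\end{construction}

\begin{lemma}\label{lem:residue}
There are maps $\rho_e\colon M^e(W,T)\to M(W,T)$, natural in $W$ and for $W_K$-morphisms in $T$, such that $\rho_e\circ(\iota_t-\iota_1)$ is multiplication by the unit $-\langle-\pi^{e+1}\rangle$.
\end{lemma}
\begin{proof}
Put $\nu=e(2e+1)+2$.
Given $(Z,\varphi,g,u)\in\Fr^e(A,T)$ of level $l$, let $Z'\subseteq Z$ be defined by $t^\nu=\pi^{e+1}u$.
Let $R=A_e/I$ be the image of $A_e$ in $\OO(Z')$.
The elements
\[
t^\nu/\pi=\pi^eu\qquad\text{and}\qquad y^{2e+1}/t^2=\pi^eu^{-1}
\]
of $\OO(Z')$ are integral over $R$.
By lying over, $t$ and $y$ are nilpotent in $R/\pi$.
Hence $R/\pi$ is finite over $A$ and generated by $t$ and $y$, and the ideals $(t)$ and $(\pi)$ of $R$ have the same radical.
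Finitely many generators of $I$ and a relation $t^N\in\pi R$ descend to an \'etale $A[t,y]/(t^ey-\pi)$-algebra.
So $R$ is the henselization along $\pi$ of an $A$-algebra of finite type.
By Lemma~\ref{lem:zmt} it is finite over $A$, and by Nakayama's lemma it is generated by $t$ and $y$.

In the finite algebra $R[1/\pi]$ the element $t$ is a unit, so $y=\pi t^{-e}$ is a polynomial in $t$.
It follows that $Z'$ is finite over $A[1/\pi]$ and closed in $\AA^{1+l}_{A[1/\pi]}$, with $t$ as first coordinate.
Since $A_e[1/\pi]$ is ind-\'etale over $A[1/\pi][t]$, the henselizations of $\AA^l_{A_e[1/\pi]}$ and $\AA^{1+l}_{A[1/\pi]}$ along $Z'$ agree.
We may therefore put
\[
\rho_e(Z,\varphi,g,u)=\bigl(Z',(t^\nu-\pi^{e+1}u,\varphi),g\bigr)\in\Fr_{1+l}(A[1/\pi],T).
\]
This commutes with stabilization in $l$ and is natural for pointed maps in $T_+$.
It is also natural for the maps $A\to A'$ which come from simplicial operators or from changing $W$.
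Indeed, $R\otimes_AA'$ is finite over $A'$, hence henselian along $t$, hence equal to $A'_e/IA'_e$.
So $\rho_e$ is a map of simplicial $\Gamma$-sets and induces the desired map of spectra.

For $a\in\{1,t\}$, the $A$-subalgebra of $A[1/\pi][t^{\pm1}]/(t^\nu-\pi^{e+1}a)$ generated by $t$ and $\pi t^{-e}$ is finite, and $t$ is nilpotent in it modulo $\pi$.
It therefore receives a map from $A_e$; that is, the annulus contains the whole zero scheme of $t^\nu-\pi^{e+1}a$ in $\Gm$.
Thus $\rho_e\iota_a$ is the exterior product with $c_a=\langle\Gm;t^\nu-\pi^{e+1}a\rangle$, regarded as an endomorphism of $\Spec K$.
Monic polynomials of the same degree are homotopic, so
\[
c_t+\langle-\pi^{e+1}\rangle\sim\langle\AA^1;t^\nu-\pi^{e+1}t\rangle\sim\langle\AA^1;t^\nu-\pi^{e+1}\rangle=c_1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cancel}
Let $F=\Sigma^\infty T_+/m$ for a small $K$-scheme $T$.
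Then $\mathrm{st}\colon N(F)\to\GG^{-1}\wedge N(F\wedge\GG)$ is an equivalence on every smooth $k$-scheme.
\end{proposition}
\begin{proof}
It suffices to evaluate on the function field $\kappa$ of a smooth $k$-scheme.
This is the residue field of some $W$ as in \ref{sect:M}.
A homotopy class $w$ of the target is a class of $N(F\wedge\GG)$ on $\mathbf G_{\mathrm m,\kappa}$ which vanishes at $1$.
It is determined by its restriction $w(t)$ to $\kappa(t)$, since the residue at $t=0$ recovers it.
By \eqref{eq:naive}, we regard $w(t)$ as an element of $\pi_*M(W(t),T\times\Gm)$.
In these terms, $\mathrm{st}$ sends $x\in\pi_*M(W,T)$ to $x\cdot[t]$.

Suppose that $x\cdot[t]=0$.
Then $(\iota_t-\iota_1)x=0$ in $\pi_*M^e(W,T)$ for large $e$, and $x=0$ by Lemma~\ref{lem:residue}.

For surjectivity, take any $w$ and a second variable $s$.
Over $\kappa(s,t)$ we have $[t][s]=\epsilon[s][t]$, and hence $w(t)\cdot[s]=\epsilon\,w(s)\cdot[t]$ in the homotopy of $N(F\wedge\GG^2)$.
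By \eqref{eq:naive}, the same identity holds for $F\wedge\GG^2$ over $W(s)(t)_K$.
There $\epsilon$ is also the switch of the two factors $\GG$.
With $T'=T\times\Gm$ and $\gamma_a\colon T\to T'$, the identity thus becomes
\[
\bigl((\gamma_s\times\mathrm{id})-(\gamma_1\times\mathrm{id})\bigr)w(t)=w(s)\cdot[t]\qquad\text{in }\pi_*M(W(s)(t),T'\times\Gm).
\]
Apply $\mathrm{res}$.
For large $e$, the class $\mathrm{res}\,w(t)$ comes from some $w_e\in\pi_*M^e(W,T)$, and
\[
(\gamma_s-\gamma_1)w_e=(\iota_t-\iota_1)w(s)\qquad\text{in }\pi_*M^e(W(s),T').
\]
Applying $\rho_e$ gives $\rho_e(w_e)\cdot[s]=-\langle-\pi^{e+1}\rangle w(s)$.
Since $\rho_e(w_e)$ and this unit are defined over $W_K$, the class $w$ lies in the image of $\mathrm{st}$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
Let $E\in\SH(V)$ be admissible and let $Y$ be a test scheme.
Then $E(Y)\to(i^*E)(Y_\sigma)$ is an equivalence.
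\end{proposition}
\begin{proof}
Put $F=j^*E$.
By localization, the fibre of the map is $(j_!F)(Y)$, which is also the fibre of $F(Y_K)\to(\Psi F)(Y_\sigma)$.
The spectra $F$ for which it vanishes form a localizing subcategory, so it is enough to treat the generators.

Let $F=\Sigma^\infty T_+/m$ with $T$ small.
Each $F\wedge\GG^n$ is a direct summand of a spectrum of the same form.
By Proposition~\ref{prop:cancel}, all transition maps in \eqref{eq:colim} are equivalences on smooth $k$-schemes, and hence on $Y_\sigma$.
The claim now follows from \eqref{eq:naive}.

Let $F=\GG^{-r}/m$ with $r>0$.
After inverting the exponential characteristic, the slice $s_q(\one)$ over a field lies in the localizing subcategory generated by $\HZ(q)$ \cite[Theorem~8.7]{Le}.
So $F$ is built from $f_0(\GG^{-r})/m$, which we have just treated, and from spectra $\HZ(-a)$ with $a>0$.
For these, $\HZ(-a)(Y)$ and $\HZ(-a)(Y_\sigma)$ both vanish.
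\end{proof}

\section{Effaceability}\label{sec:efface}

Over a local ring which is not henselian, rigidity lifts a class on the special fibre only to an \'etale neighbourhood.
The next lemma shows that this is enough.

\begin{lemma}\label{lem:efface}
Let $Y$ be an essentially smooth local $V$-scheme, and let $f\colon U\to Y$ be affine and \'etale with $U_\sigma=Y_\sigma$.
Let $E\in\SH(V)$ and $b\in(\GG^{-1}\wedge E)^{n-1}(U)$.
Then the class $\partial[\pi]\cdot b\in E^n_{U_\sigma}(U)=E^n_{Y_\sigma}(Y)$ vanishes in $E^n(Y)$.
\end{lemma}
\begin{proof}
Factor $f$ as an open immersion $v\colon U\to\bar U$ followed by a finite map $g\colon\bar U\to Y$, and put $D=\bar U\setminus U$.
Then $U_\sigma$ is a Cartier divisor on $\bar U$ which is disjoint from $D$.
As $\bar U$ is semilocal, its ideal has a generator $\varpi$ with $\varpi|_D=1$.
On $U$ we have $\varpi=a\pi$ for a unit $a$, so the Thom classes $\partial[\varpi]$ and $\partial[\pi]$ differ by the automorphism $\langle a\rangle$.
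After changing $b$, it is enough to treat the class $\partial[\varpi]\cdot b$.

The class $[\varpi]\in\GG^0(\bar U\setminus U_\sigma)$ vanishes on $D$, so it lifts to $(v_!\GG)^0(\bar U\setminus U_\sigma)$.
Therefore
\[
\partial[\varpi]\in\GG^1_{U_\sigma}(U)=(v_!\GG)^1_{U_\sigma}(\bar U)
\]
vanishes in $(v_!\GG)^1(\bar U)$.
By adjunction, $b$ defines a map $g_*v_!\GG[1]=f_!\GG[1]\to E[n]$ over $Y$.
This map sends $\partial[\varpi]$ to $\partial[\varpi]\cdot b$, and it commutes with forgetting supports.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a connected Dedekind scheme and let $E\in\SH(S)$ be admissible.
Let $X/S$ be smooth and let $x\in X$ lie over a closed point $i\colon\sigma\to S$.
\begin{enumerate}
\item For $Y=\Spec\OO^h_{X,x}$, let $I^n$ be the image of $(i^!E)^n(Y_\sigma)\to(i^*E)^n(Y_\sigma)$.
The cohomology of \eqref{eq:gersten} is $I^n$ at the first term, $I^{n+1}$ at the third term and zero elsewhere.
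\item If $E$ is pure, then for $Y=\Spec\OO^h_{X,x}$ the map \eqref{eq:forget} is null and \eqref{eq:gersten} is exact for all $n$.
\item If $E$ is pure and $\GG^{-1}\wedge E$ is admissible, then \eqref{eq:gersten} is exact for $Y=\Spec\OO_{X,x}$ and all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The scheme $Y$ is a test scheme over $V=\OO^h_{S,\sigma}$.
The composite
\[
(i^!E)(Y_\sigma)=E_{Y_\sigma}(Y)\to E(Y)\to(i^*E)(Y_\sigma)
\]
is induced by the first map of \eqref{eq:triangle}.
Its second arrow is an equivalence by Proposition~\ref{prop:rigidity}.
Hence $J^n\cong I^n$, and we apply Proposition~\ref{prop:twoterm}.

(2) If $E$ is pure, the second map of \eqref{eq:triangle} is split injective, so the first is null.

(3) By purity, every element of $E^n_{Y_\sigma}(Y)$ has the form $\partial[\pi]\cdot\bar b$ with $\bar b\in(\GG^{-1}\wedge i^*E)^{n-1}(Y_\sigma)$.
The henselization of $Y$ along $\pi$ is a test scheme over $\OO^h_{S,\sigma}$.
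By Proposition~\ref{prop:rigidity} and continuity, $\bar b$ lifts to a class $b$ on an affine \'etale neighbourhood $U$ of $Y_\sigma$ in $Y$.
Lemma~\ref{lem:efface} now gives $J^n=0$ for all $n$.
\end{proof}

At points over the generic point of $S$, the Gersten complex is exact by the case of a field.
So in case (2) it is a flabby resolution of the Nisnevich sheaf associated with $E^n$ on $X$ (compare \cite[\S4]{SS}).
In case (3) it is also a flasque resolution of the Zariski sheaf.

\section{Counterexamples}\label{sec:counter}

Purity cannot be dropped from Theorem~\ref{thm:main}(2), as $i_*\HZ/m$ shows.
To test the other hypotheses, we extend the cohomology of a Tate curve to a pure spectrum.

\begin{sect}
Put $\Lambda=\HZ/2$, $V_0=\mathbb C[[z]]$ and $K_0=\mathbb C((z))$.
Let $C/K_0$ be the Tate curve with parameter $z^4$.
Let $\theta\in H^1_\et(C,\mu_2)=H^1(C,\Lambda(1))$ be the class of the isogeny
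\[
\Gm/z^{2\ZZ}\to\Gm/z^{4\ZZ},\qquad t\mapsto t^2.
\]
Let $V$ be a discrete valuation ring which dominates $V_0$, and let $p\colon\mathcal C\to\Spec V$ be the minimal regular model of $C_K$.
Its special fibre is a cycle of at least four projective lines.
The dual graph defines a class $\lambda\in H^1(\mathcal C_\sigma,\Lambda)$.
Put
\[
H=\Lambda\oplus\Lambda(-1)[-1]\oplus\Lambda[-1]\oplus\Lambda(-1)[-2].
\]
\end{sect}

\begin{lemma}\label{lem:tate}
For every $\Lambda$-module $F$ over $K$, the classes $1,\theta,\lambda,\lambda\theta$ define a natural equivalence $\Psi F\otimes_\Lambda H\to\Psi(p_*p^*F)$.
\end{lemma}
\begin{proof}
By proper base change, the target is the direct image to $\Spec k$ of the spectrum $\Phi=i^*j_*p^*F$ on $\mathcal C_\sigma$.
Let $D$ be a component of $\mathcal C_\sigma$, and let $v\colon D^\circ\cong\Gm\to D$ be the complement of the two nodes.
By smooth base change, $\Phi|_{D^\circ}$ is the pullback of $\Psi F$.
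By Ayoub's theorem on semistable schemes \cite[Th\'eor\`emes~3.3.10 and~3.3.44]{Ay1}, $\Phi|_D\simeq v_*(\Phi|_{D^\circ})$.

Relative purity now shows that the direct image of $\Phi|_D$ and the stalks of $\Phi$ at both nodes are all $\Psi F\oplus\Psi F(-1)[-1]$.
A basis is given by $1$ and $[t]$, for a coordinate $t$ of $D^\circ$.
By Tate's uniformization, $\theta$ restricts on $D^\circ$ to $[t]$ plus a constant class.
So $1,\theta$ is a basis on every component and at every node.
Descent for the closed covering of $\mathcal C_\sigma$ by its components gives the claim.
\end{proof}

\begin{construction}\label{constr:glue}
Let $E$ be a pure $\Lambda$-module over $V$ and put $F=j^*E$.
Define $E^C$ as the pullback of
\[
j_*p_*p^*F\to i_*\Psi(p_*p^*F)\leftarrow i_*(i^*E\otimes_\Lambda H).
\]
Then $j^*E^C=p_*p^*F$ and $i^*E^C=i^*E\otimes_\Lambda H$.
By Lemma~\ref{lem:tate}, the map of Definition~\ref{def:pure} for $E^C$ is obtained from that for $E$ by tensoring with $H$.
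Hence $E^C$ is pure.
\end{construction}

\begin{theorem}\label{thm:sharp}
In each of the following cases there are a discrete valuation ring $V$, a pure spectrum $E\in\SH(V)$ and an integer $n$ such that $E^n(V)\to E^n(K)$ is not injective.
\begin{enumerate}
\item $V$ is henselian, $2\in V^\times$, and $E$ is a $(-1)$-effective $\HZ/2$-module.
\item $2\in V^\times$, and $E$ is an effective $\HZ/2$-module.
\item $V=\ZZ_2$ and $E$ is $1$-effective. In this case injectivity also fails for $E/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we show that $E^{n-1}(K)\to E^n_\sigma(V)$ is not surjective.
The assertions on effectivity can be checked on the two fibres, since $j_!$ and $i_*$ preserve effective spectra.

(1) Take $V=V_0$ and $E=(\Lambda^C)^C(1)$.
The generic fibre of $E(1)$ is a shift of the motive of $C\times C$, and its special fibre is a sum of shifts of $\Lambda(r)$ with $r\geq0$.
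We have $E^3(K)=H^3(C\times C,\Lambda(1))=0$.
On the other hand, purity gives $E^4_\sigma(V)=(H\otimes_\Lambda H)^2(k)$.
This group is non-zero because $H\otimes_\Lambda H$ has the summand $\Lambda[-2]$.

(2) Let $V$ be the localization of $V_0[u,w]/(w^2-uz)$ at the prime $(w,z)$.
It has uniformizer $w$ and fraction field $K=K_0(w)$.
Take $E=\Lambda^C(1)$, which is effective.
By purity, $E^3_\sigma(V)$ is non-zero, because $H$ has the summand $\Lambda[-1]$.

As $K/K_0$ is purely transcendental, every element of $E^2(K)=\Pic(C_K)/2$ comes from $K_0$.
By Lemma~\ref{lem:tate} over $V_0$, its image in $(\Psi j^*E)^2(k)$ has the form $\lambda[a]+c\,\lambda\theta$ with $a\in K_0^\times$ and $c\in\ZZ/2$.
Here we use that $\lambda$ is compatible with the base change to $V$, which only subdivides the dual graph.
The element $a$ has even valuation in $K$, so $[a]$ is the class of a unit of $V$.
The image thus comes from $i^*E$, and its boundary is zero.

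(3) Let $E$ be the fibre of $[5]\colon\HZ(1)[1]\to\HZ(2)[2]$.
The map $E^1_\sigma(V)\to H^2_\sigma(V,\ZZ(1))=\ZZ$ is surjective, since $H^3_\sigma(V,\ZZ(2))=\mathbb F_2^\times$ is trivial.
If $E^0(K)\to E^1_\sigma(V)$ were surjective, there would be an element $a\in\mathbb Q_2^\times$ of odd valuation with $\{a,5\}=0$ in $K_2(\mathbb Q_2)/2$.
But $\mathbb Q_2(\sqrt5)$ is the unramified quadratic extension, so the Hilbert symbol $(a,5)$ is $-1$.
The same argument applies to $E/2$.
\end{proof}

\section{A Bloch--Ogus theorem for cellular and dualizable spectra}\label{sec:application}

To apply Theorem~\ref{thm:main}, we need purity of the sphere mod~$m$.
The proof follows the pattern of \cite[Proposition~3.1]{BO} and treats the $\eta$-complete and the $\eta$-periodic part separately, where $\eta$ is the Hopf map.

\begin{lemma}\label{lem:sphere}
If $m$ is invertible in $V$, then $\one/m\in\SH(V)$ is pure.
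\end{lemma}
\begin{proof}
We may assume that $V$ is henselian and that $m=\ell$ is prime.
Let $c(E)$ be the cofibre of $\partial[\pi]\colon\GG^{-1}\wedge i^*E[-1]\to i^!E$.
The functor $c$ commutes with colimits and twists, so $c(E)=c(\one)\wedge i^*E$ for cellular $E$.
Put $Q=c(\one/\ell)$.

Let $W$ be as in \ref{sect:M}, with residue field $\kappa$.
Then $(i^!E)(\kappa)$ is the fibre of $E(W)\to E(W_K)$.
For $E=\GG^r/\ell$ both terms are connective, by Proposition~\ref{prop:rigidity} and Morel's connectivity theorem over fields.
So $Q$ is bounded below in the homotopy $t$-structure.
The spectrum $\HZ/\ell$ is pure and cellular (\cite{Sp}; see also \cite[\S3]{BO}), whence $Q\wedge\HZ/\ell=0$.
For bounded below spectra, $\HZ/\ell$-nilpotent completion agrees with $(\eta,\ell)$-completion \cite[Theorem~2.3]{BO}.
It follows that $Q/\eta=0$, so $Q=c(\one[\eta^{-1}]/\ell)$.

For $\ell=2$, Bachmann~\cite[Theorem~1.1, Corollary~1.4 and \S3]{Ba2} gives a fibre sequence $\one[\eta^{-1}]_{(2)}\to\mathrm{kw}_{(2)}\to\mathrm{kw}_{(2)}[4]$ over $V$.
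Here $\mathrm{kw}$ is stable under base change, and its homotopy sheaves are the Witt sheaf in degrees $0,4,8,\dots$ and zero otherwise.
We put $E=\mathrm{kw}$.
For odd $\ell$ we put $E=\one[\eta^{-1}]/\ell$.
By \cite{Ba1}, its homotopy groups on a field are the tensor product of the Witt ring with the classical stable stems mod~$\ell$.

In both cases it remains to show that $c(E)=0$.
We have $E(W)\simeq E(\kappa)$, by rigidity of Witt rings and by Proposition~\ref{prop:rigidity}, respectively.
The class $\eta[\pi]$ acts as $\langle\pi\rangle-1$.
By Springer's theorem, the Witt ring of $W_K$ is free over that of $W$ with basis $1,\langle\pi\rangle-1$.
So $(1,\eta[\pi])\colon E(W)\oplus E(W)\to E(W_K)$ is an equivalence, and $c(E)(\kappa)=0$.
As $c(E)$ is $\eta$-periodic and $\kappa$ is any function field of a smooth $k$-scheme, we get $c(E)=0$.
\end{proof}

\begin{theorem}\label{thm:application}
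Let $m$ be invertible on a Dedekind scheme $S$, let $E\in\SH(S)$, and let $x$ be a point of a smooth $S$-scheme $X$.
The Gersten complex of $E/m$ is exact for all $n$
\begin{enumerate}
\item on $\Spec\OO^h_{X,x}$, if $E$ is cellular, or dualizable and effective;
\item on $\Spec\OO_{X,x}$, if $E$ is cellular, or dualizable and $1$-effective.
\end{enumerate}
In particular, for every dualizable $E$ both conclusions hold for $\GG^r\wedge E/m$ as soon as $r$ is large enough.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sphere}, $E/m$ is pure whenever $E$ is cellular or dualizable.
So Theorem~\ref{thm:main} applies.
A dualizable spectrum is compact, hence $(-r)$-effective for some $r$.
\end{proof}

\begin{corollary}\label{cor:families}
Let $p\colon A\to S$ be smooth and proper of relative dimension $e$.
The Gersten complex of the theory $X\mapsto H^*(A\times_SX,\ZZ/m(j))$ is exact on $\Spec\OO^h_{X,x}$ for $j\geq e$, and on $\Spec\OO_{X,x}$ for $j>e$.
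\end{corollary}
\begin{proof}
The theory is represented by $p_*\one\wedge\HZ(j)/m$, which is pure because $p_*\one$ is dualizable.
By Poincar\'e duality, its generic fibre is $\Sigma^\infty(A_K)_+\wedge\HZ(j-e)[-2e]/m$, which is $(j-e)$-effective.
We conclude by Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[AD]{AD} A.~Ananyevskiy and A.~Druzhinin, \emph{Rigidity for linear framed presheaves and generalized motivic cohomology theories}, Adv. Math. 333 (2018).

\bibitem[AGP]{AGP} A.~Ananyevskiy, G.~Garkusha and I.~Panin, \emph{Cancellation theorem for framed motives of algebraic varieties}, Adv. Math. 383 (2021).

\bibitem[Ay1]{Ay1} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique~II}, Ast\'erisque 315 (2007).

\bibitem[Ay2]{Ay2} J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).

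\bibitem[Ba1]{Ba1} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018).

\bibitem[Ba2]{Ba2} T.~Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind domains}, arXiv:2006.02086.

\bibitem[B{\O}]{BO} T.~Bachmann and P.~A.~{\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, arXiv:2102.01618.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BK]{BK} T.~Bouis and A.~Kundu, \emph{Beilinson--Lichtenbaum phenomenon for motivic cohomology}, arXiv:2506.09910.

\bibitem[CTHK]{CTHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem[DKY]{DKY} N.~Deshmukh, G.~Kulkarni and S.~Yadav, \emph{A Nisnevich local Bloch--Ogus theorem over a general base}, arXiv:2005.04674.

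\bibitem[Dr]{Dr} A.~Druzhinin, \emph{Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes}, preprint, 2021.

\bibitem[DK{\O}]{DKO} A.~Druzhinin, H.~Kolderup and P.~A.~{\O}stv{\ae}r, \emph{Cousin complexes in motivic homotopy theory}, arXiv:2402.10541.

\bibitem[EHKSY]{EHKSY} E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021).

\bibitem[EK]{EK} E.~Elmanto and A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[Fe]{Fe} N.~Feld, \emph{Finite-coefficient Gersten injectivity fails in ramified mixed characteristic}, arXiv:2608.05005.

\bibitem[Ga]{Ga} O.~Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).

\bibitem[GP]{GP} G.~Garkusha and I.~Panin, \emph{Framed motives of algebraic varieties (after V.~Voevodsky)}, J. Amer. Math. Soc. 34 (2021).

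\bibitem[Ge]{Ge} T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. 248 (2004).

\bibitem[Gi]{Gi} H.~Gillet, \emph{Gersten's conjecture for the $K$-theory with torsion coefficients of a discrete valuation ring}, J. Algebra 103 (1986).

\bibitem[GL]{GL} H.~Gillet and M.~Levine, \emph{The relative form of Gersten's conjecture over a discrete valuation ring: the smooth case}, J. Pure Appl. Algebra 46 (1987).

\bibitem[HK]{HK} A.~Hogadi and G.~Kulkarni, \emph{Gabber's presentation lemma for finite fields}, J. Reine Angew. Math. 759 (2020).

\bibitem[Ho]{Ho} M.~Hoyois, \emph{The localization theorem for framed motivic spaces}, Compos. Math. 157 (2021).

\bibitem[KEW]{KEW} M.~Kerz, H.~Esnault and O.~Wittenberg, \emph{A restriction isomorphism for cycles of relative dimension zero}, arXiv:1503.08187.

\bibitem[Le]{Le} M.~Levine, \emph{A comparison of motivic and classical stable homotopy theories}, J. Topol. 7 (2014).

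\bibitem[Mo]{Mo} F.~Morel, \emph{$\AA^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Pa]{Pa} I.~Panin, \emph{Moving lemmas in mixed characteristic and applications}, arXiv:2202.00896.

\bibitem[SS]{SS} J.~Schmidt and F.~Strunk, \emph{A Bloch--Ogus theorem for henselian local rings in mixed characteristic}, arXiv:1904.02937.

\bibitem[Sp]{Sp} M.~Spitzweck, \emph{A commutative $\PP^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

\bibitem[SV]{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010).

\end{thebibliography}

\end{document}
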